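\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathscr X}
\newcommand{\Or}{\mathcal O}
\newcommand{\mC}{\mathrm{mC}}
\newcommand{\Sym}{\mathrm S}
\newcommand{\I}{\mathrm I}
\newcommand{\eps}{\epsilon}

\title{Weak Order and Motivic Chern Classes\\ on Complete Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deforming the weak order on $\mu$-involutions to an action of the Hecke algebra, we compute the torus-equivariant motivic Chern class of every Borel orbit in the variety of complete quadrics. The answer is an explicit sum over the permutations that invert all $2$-cycles of the $\mu$-involution. Its shortest terms recover the $W$-sets of Can and Joyce and their formula in the cohomology of the flag variety.
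\end{abstract}

\section{Introduction}

Let $G=\mathrm{GL}_n(\C)$, let $B$ and $B^-$ be the upper and lower triangular subgroups, and let $T$ be the diagonal torus, with standard characters $x_1,\dots,x_n$. The $G$-orbits $\Or_\mu$ in the variety $\X$ of complete quadrics are indexed by the compositions $\mu=(\mu_1,\dots,\mu_k)$ of $n$. The closure $\X_\mu$ of $\Or_\mu$ is smooth and projective, and it contains the closed orbit $\iota:G/B^-\hookrightarrow\X_\mu$.

The $B$-orbits $\Or_\pi\subseteq\Or_\mu$ are indexed by the set $\I_\mu$ of {\em $\mu$-involutions}. Such a $\pi$ consists of an ordered set partition $(A_1,\dots,A_k)$ of $[n]$ with $|A_b|=\mu_b$, together with an involution $\bar\pi$ of $[n]$ preserving each {\em string} $A_b$. By the cycles and fixed points of $\pi$ we mean those of $\bar\pi$. We write $c(\pi)$ for the number of $2$-cycles, $\ell_\mu(\pi)$ for the codimension of $\Or_\pi$ in $\Or_\mu$, and $Y_\pi$ for its closure.

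The saturated chains from the identity to $\pi$ in the reverse weak order on $\I_\mu$ are labeled by the reduced words of the elements of a set $W(\pi)\subseteq\Sym_n$. The main theorem of Can and Joyce \cite{CJ} identifies $W(\pi_{0,\mu})$, for the top element $\pi_{0,\mu}$, with an explicit set $\mathrm D_\mu$. Its geometric meaning comes from Brion's formula \cite{Brion}, which in our conventions reads
\begin{equation}\label{eq:brion}
\iota^*[Y_\pi]=2^{c(\pi)}\sum_{w\in W(\pi)}[\overline{C_w}],\qquad C_w=BwB^-/B^-.
\end{equation}
This theorem has since been extended in two directions.

1. {\em Other orbits.} The $W$-sets of all involutions are described in \cite{CJW1,HMP}, and those of all $\mu$-involutions by Chou and Hamaker \cite{CH}. Marberg \cite{Marberg} treats the classical symmetric pairs.

2. {\em Finer formulas.} The factorization conjectured in \cite{CJ} is proved in \cite{CJW2}. The $K$-theory classes of orthogonal orbit closures in the flag variety are studied in \cite{MP,MW}, with explicit formulas in the vexillary case.

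The classes computed in these papers live on flag varieties, and $\iota^*$ is not injective unless $\mu=(1^n)$. Here we work on $\X_\mu$ itself, and we replace the fundamental class by the equivariant {\em motivic Chern class} $\mC(\Or_\pi)\in K_T(\X_\mu)[q]$ of \cite{BSY,AMSS1,FRW}. (Our $q$ is $-y$ in those references.) This class determines the equivariant Chern--Schwartz--MacPherson class of $\Or_\pi$, and hence $[Y_\pi]$. To our knowledge it has been computed only for $\mu=(1^n)$, the case of Schubert cells. Our formula has a combinatorial part, which takes the place of the $W$-set, and a part depending on a $T$-fixed point.

\begin{Definition}\label{def:E}
Let $\pi\in\I_\mu$.
\begin{enumerate}
\item $E(\pi)$ is the set of $w\in\Sym_n$ whose one-line notation lists $A_1$ first, then $A_2$, and so on, with the larger letter of every $2$-cycle of $\pi$ before the smaller one.
\item List the cycles of $\pi$ string by string, ordering those in one string by their least letters, and write each cycle in increasing order. The resulting word is a permutation $u=u_\pi$. We write $a\prec a'$ if $a$ precedes $a'$ in $u$.
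\item A {\em coloring} of $\pi$ is a map $\eps:[n]\to\{\pm1\}$ that takes opposite values on the two letters of each $2$-cycle, and satisfies $\eps(u(j))=(-1)^j$ whenever $u(j)$ is a fixed point. There are $2^{c(\pi)}$ colorings.
\item For $w\in\Sym_n$ and a coloring $\eps$, put
\begin{align*}
S(\eps,w)&=\{j:\eps(w(j))\neq(-1)^j\},\\
d(\eps,w)&=\#\{j<j':w(j)\succ w(j'),\ \eps(w(j))=\eps(w(j'))\}-\ell(u).
\end{align*}
\end{enumerate}
\end{Definition}

The $T$-fixed points of $\X_\mu$ are the ordered set partitions $p=(p_1,\dots,p_h)$ of $[n]$ into {\em blocks} of size $1$ or $2$ whose sequence of sizes refines $\mu$. Those in $G/B^-$ are the permutations. Let $[p]$ be the set of permutations obtained by writing out the blocks in turn, each in either order. Put $\zeta_i=x_i/x_{i+1}$.

\begin{Definition}\label{def:P}
\begin{enumerate}
\item Let $S\subseteq[n]$. Call a block of $p$ {\em odd} if exactly one of the positions it occupies lies in $S$, and let $p_{b_1},p_{b_2},\dots$ be the odd blocks in order. Then $\Lambda_S(p)$ is the product over $r$ of the harmonic means of the sets $\{x_a^{(-1)^{r-1}}:a\in p_{b_r}\}$.
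\item Let $v=s_{i_1}\cdots s_{i_l}$ be reduced, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\zeta_{i_j})$. Start from the word $12\cdots n$. At step $j=1,\dots,l$, exchange the letters in positions $i_j$ and $i_j+1$ with weight
$$\frac{1-\beta_j}{1-q\beta_j}\ \text{ if they are increasing for $\prec$},\qquad \frac{q(1-\beta_j)}{1-q\beta_j}\ \text{ otherwise},$$
or leave them in place with one minus that weight. Let $P_\pi(v,w)$ be the sum, over all histories ending at $w$, of the product of the weights. Let $P_\pi(p,w)$ be the average of $P_\pi(v,w)$ over $v\in[p]$.
\end{enumerate}
\end{Definition}

The principal result of this paper is the following

\begin{Theorem}\label{thm:main}
For every $\pi\in\I_\mu$ and every $T$-fixed point $p$ of $\X_\mu$,
$$
\frac{\mC(\Or_\pi)|_p}{\mC(\Or_\mu)|_p}
=\sum_{w\in E(\pi)}\ \sum_{\eps}\,(-1)^{\ell(w)-\ell_\mu(\pi)}\,q^{d(\eps,w)}\,\Lambda_{S(\eps,w)}(p)\,P_\pi(p,w),
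$$
where $\eps$ runs over the colorings of $\pi$.
\end{Theorem}

The denominator is the explicit product (\ref{eq:den}). Since $\X_\mu$ is smooth and projective with finitely many fixed points, the theorem determines $\mC(\Or_\pi)$. We prove it also for orbits carrying an equivariant rank one local system.

The shortest elements of $E(\pi)$ form $W(\pi)$, so the leading term of Theorem \ref{thm:main} on the closed orbit is (\ref{eq:brion}), with $2^{c(\pi)}$ counting the colorings. For example, $\mathrm D_n$ is defined in \cite{CJ} by two conditions: $n+1-i$ precedes $i$, and no intermediate value lies between them. The first condition alone defines $E(\pi_{0,(n)})$.

Several ingredients come from earlier work. The Hecke module is that of Lusztig and Vogan \cite{LV}, and its relation to equivariant $K$-theory goes back to Tanisaki \cite{Tanisaki}. The colorings are suggested by Vogan's duality with clans \cite{Vogan}. The weights in Definition \ref{def:P} are those of the colored stochastic six-vertex model, as in the known subword formula for Schubert cells \cite{SZZ,AMSS1}. Changing the order of the letters to $\prec$ is suggested by the twisted classes of Koncki and Weber \cite{KW}.

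The paper is organized as follows. Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:hecke} we prove a Hecke algebra analogue of the description of $W$-sets, Theorem \ref{thm:hecke}. In Section \ref{sec:loc} we deduce Theorem \ref{thm:main}. Section \ref{sec:geom} contains its consequences.

\section{Notation and Preliminaries}\label{sec:prelim}

All varieties are defined over $\C$. We denote by $e_1,\dots,e_n$ the standard basis of $\C^n$, and by $\xi_1,\dots,\xi_n$ the dual basis.

\subsection{Complete quadrics}

A point of $\Or_\mu$ is a flag $\C^n=K_0\supset K_1\supset\dots\supset K_k=0$ with $\dim K_{b-1}/K_b=\mu_b$, together with a nondegenerate quadratic form, up to a scalar, on each quotient. For $\pi\in\I_\mu$, let $Q_\pi$ be the point with $K_{b-1}=\langle e_a:a\in A_b\cup\dots\cup A_k\rangle$ and forms $\sum_{a\in A_b}\xi_a\xi_{\bar\pi(a)}$. Then $\Or_\pi=BQ_\pi$. The identity $e\in\I_\mu$ gives the dense orbit. For $\mu=(1^n)$ we have $\I_\mu=\Sym_n$ and $\Or_w=C_w$.

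For $w\in\Sym_n$, let $w*\pi$ be obtained from $\pi$ by renaming each letter $a$ as $w(a)$. An index $i<n$ is of one of the following types for $\pi$.
\begin{enumerate}
\item It is {\em real} if $i$ and $i+1$ are fixed points in the same string. Then $\pi^+$ denotes $\pi$ with the cycle $(i,i+1)$ added.
\item It is {\em imaginary} if $(i,i+1)$ is a cycle. Then $\pi^-$ denotes $\pi$ with this cycle removed.
\item Otherwise it is {\em complex}. It is then an {\em ascent} if $i$ lies in an earlier string than $i+1$, or in the same string with $\bar\pi(i)<\bar\pi(i+1)$. If not, it is a {\em descent}.
\end{enumerate}
The monoid action of \cite{CJ} is $s_i\cdot\pi=\pi^+$ for $i$ real, $s_i\cdot\pi=s_i*\pi$ for a complex ascent, and $s_i\cdot\pi=\pi$ otherwise. In the first two cases $\ell_\mu$ increases by one. By definition, $W(\pi)=\{w:w\cdot e=\pi,\ \ell(w)=\ell_\mu(\pi)\}$.

We need the standard charts of $\X$ given by block Gaussian elimination; see \cite{DP}. Call a fixed point $p$ {\em standard} if its blocks are consecutive intervals in increasing order. Every $\Sym_n$-orbit of fixed points contains a standard one. For such a $p$, let $J$ be the set of $i$ for which $\{i,i+1\}$ is a block. Consider the forms
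\begin{equation}\label{eq:chart}
g\cdot(\lambda_1Q_1+\dots+\lambda_hQ_h),\qquad \lambda_1=1,\quad\lambda_{b+1}=z_b\lambda_b.
\end{equation}
Here $g$ is block upper unitriangular, $Q_b=\xi_i^2$ if $p_b=\{i\}$, and
$$Q_b=\alpha_i\xi_i^2+2\xi_i\xi_{i+1}+\alpha_i'\xi_{i+1}^2,\qquad\alpha_i\alpha_i'\ne1,$$
if $p_b=\{i,i+1\}$. The functions $g_{aa'},\alpha_i,\alpha'_i,z_b$ are coordinates on a $T$-stable open neighborhood of $p$ in $\X$, with boundary divisors $z_b=0$. Their characters are $x_{a'}/x_a$, $\zeta_i$, $\zeta_i^{-1}$ and $\chi_{b+1}/\chi_b$, where $\chi_b$ is $x_a^2$ for $p_b=\{a\}$ and $x_ax_{a'}$ for $p_b=\{a,a'\}$. The subvariety $\X_\mu$ is given by $z_b=0$ for those $b$ at which a part of $\mu$ ends. We call the other indices $b<h$ {\em free}.

\subsection{Motivic Chern classes}

Let $X$ be a smooth $T$-variety. The Hodge filtration on the de Rham complex of a $T$-equivariant mixed Hodge module on $X$ defines a class $\mC\in K_T(X)[q^{\pm1}]$; see \cite{Saito,BSY,Sch} and, for the equivariant setting, \cite{Tanisaki}. Let $U\subseteq X$ be smooth, locally closed and $T$-stable, and let $\mathcal L$ be an equivariant rank one local system of order at most two on $U$, of Hodge type $(0,0)$. We write $\mC(U,\mathcal L)$ for the class of its extension by zero. For trivial $\mathcal L$ this is the motivic Chern class $\mC(U)$. We use three standard properties.

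\begin{enumerate}
\item[(M1)] The map $\mC$ is additive, and it commutes with open restriction, external products and proper pushforward. Tensoring with $\Q(-1)$ multiplies it by $q$.

\item[(M2)] Let $f_1,\dots,f_N$ be local coordinates at a fixed point $p$, with characters $\eta_1,\dots,\eta_N$. Suppose $U$ is given by $f_j=0$ for $j\in I_0$ and $f_j\ne0$ for $j\in I_1$. Let $I_2\subseteq I_1$ index the divisors around which $\mathcal L$ has monodromy $-1$. Then
$$\mC(U,\mathcal L)|_p=\prod_{j\in I_0}(1-\eta_j)\prod_{j\in I_1}(1-q)\eta_j\prod_{j\in I_2}\eta_j^{-1/2}\prod_{j\notin I_0\cup I_1}(1-q\eta_j).$$
This is the formula for an extension by zero in terms of logarithmic forms and the Deligne extension with residues in $(0,1]$; see \cite[\S3.11]{Saito} and \cite{Sch}.

\item[(M3)] Put $t_a=c_1^T(x_a)$, and substitute $x_a=e^{\hbar t_a}$ and $q=e^{-\hbar}$. Then $\hbar^{-\dim X}\mC(U)|_p$ tends to $c^T_{SM}(U)|_p$ as $\hbar\to0$, where $c^T_{SM}$ is the equivariant Chern--Schwartz--MacPherson class \cite{AMSS2,FRW}.
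\end{enumerate}

The chart (\ref{eq:chart}), property (M2) and $\Sym_n$-symmetry give, at every fixed point $p$ of $\X_\mu$,
\begin{equation}\label{eq:den}
\mC(\Or_\mu)|_p=\prod_{b\text{ free}}(1-q)\frac{\chi_{b+1}}{\chi_b}\ \prod_{(a,a')}\Big(1-q\frac{x_{a'}}{x_a}\Big).
\end{equation}
The second product is over the ordered pairs $a\neq a'$ such that the block of $a$ is weakly before the block of $a'$.

\section{Hecke Operators on $\mu$-involutions}\label{sec:hecke}

Under the unipotent radical of $B$, each point of $\Or_\pi$ is equivalent to a unique point obtained by rescaling the monomials of $Q_\pi$. For a fixed point $a$ of $\pi$, let $\gamma_a$ be the coefficient of $\xi_a^2$ in this normal form. It is defined up to a scalar common to the string.

Let $S$ be a set of fixed points of $\pi$ meeting each string in an even number of letters. Pair up the elements of $S$ within the strings, and multiply the ratios $\gamma_a/\gamma_{a'}$. The product is an invertible $B$-semi-invariant function on $\Or_\pi$ whose character is a square. Its square root defines a $B$-equivariant local system $\mathcal L_S$, independent of the pairing. Let $m_{\pi,S}$ be the class of the extension by zero of $\mathcal L_S$ in the Grothendieck group of $B$-equivariant mixed Hodge modules on $\X_\mu$. These classes are a basis of a free $\Z[q^{\pm1}]$-module $M_\mu$, where $q=[\Q(-1)]$. We write $M$ for $M_{(1^n)}$, which has basis $m_w=m_{w,\emptyset}$, $w\in\Sym_n$.

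Let $P_i\supset B$ be the minimal parabolic subgroup for $s_i$. A class $m$ induces a class $\widetilde m$ on $P_i\times_B\X_\mu$. Let $\theta_im$ be the pushforward of $\widetilde m$ under the action map, minus $qm$. Thus $\theta_i=qT_i^{-1}$, where $T_i$ is the usual convolution operator \cite{LV,MS}. The $\theta_i$ therefore satisfy the braid relations and
$$\theta_i^2=(1-q)\theta_i+q.$$
They define operators $\theta_w$ for $w\in\Sym_n$. The next lemma is the computation of \cite[Lemma 3.5]{LV} in our setting.

\begin{Lemma}\label{lem:rules}
Let $S'$ be the symmetric difference of $S$ and $\{i,i+1\}$. Then $\theta_im_{\pi,S}$ equals
\begin{center}
\begin{tabular}{lll}
{\rm(a)}& $q\,m_{s_i*\pi,\,s_iS}$ & if $i$ is a complex ascent;\\
{\rm(b)}& $m_{s_i*\pi,\,s_iS}+(1-q)m_{\pi,S}$ & if $i$ is a complex descent;\\
{\rm(c)}& $-q\,m_{\pi,S}$ & if $i$ is real, $|S\cap\{i,i+1\}|=1$;\\
{\rm(d)}& $-m_{\pi,S'}+(q-1)m_{\pi^+,\,S\setminus\{i,i+1\}}$ & if $i$ is real, $|S\cap\{i,i+1\}|\neq1$;\\
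{\rm(e)}& $(2-q)m_{\pi,S}+m_{\pi^-,S}+m_{\pi^-,S'}$ & if $i$ is imaginary.
\end{tabular}
\end{center}
\end{Lemma}

\begin{proof}
The stalk of $(\theta_i+q)m_{\pi,S}$ at $Q$ is the compactly supported cohomology of the set $\{gB\in P_i/B:g^{-1}Q\in\Or_\pi\}$, with coefficients in $\mathcal L_S$. It is nonzero only on $P_i\Or_\pi$, which is a union of two $B$-orbits. These are joined by a single edge of the weak order in the complex case, and by a double edge otherwise \cite[\S5]{CJ}.

In the complex case the set is an affine line for an ascent and a point for a descent. This gives (a) and (b).

In the other cases, identify $P_i/B$ with the lines $L$ in $\langle e_i,e_{i+1}\rangle$, a plane on which $Q$ is nondegenerate. For $i$ imaginary the set consists of the two isotropic lines. The stabilizer in $T$ of $Q_\pi$ fixes both, while that of $Q_{\pi^-}$ permutes them through the character $x_i/x_{i+1}$. This gives (e).

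For $i$ real the set is the complement $\C^*$ of the isotropic lines. Modulo squares, $\gamma_i$ is the value of $Q$ on $L$, the product $\gamma_i\gamma_{i+1}$ is the discriminant, and the other $\gamma_a$ do not depend on $L$. In case (c) the local system on $\C^*$ is therefore nontrivial, and it has no cohomology. In case (d) it is constant. Then $H^2_c$ contributes $q$, and $H^1_c$ contributes $-1$ twisted by the sign of the permutation of the isotropic lines. The total is $qm_{\pi,S}-m_{\pi,S'}+(q-1)m_{\pi^+,S\setminus\{i,i+1\}}$.
\end{proof}

For $m\in M_\mu$, let $\langle m\rangle_S$ be the coefficient of $m_{e,S}$ in $m$. For $m\in M$ we omit the subscript. Define
$$\rho_S(m)=\sum_{w\in\Sym_n}\langle\theta_{w^{-1}}m\rangle_S\,m_w\in M,\qquad\rho(m)=\sum_S\rho_S(m)\otimes[S],$$
where the $[S]$ are formal symbols. By (a) and (b), if $m\in M$ has coefficients $f(w)$, then $\theta_im$ has coefficients
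\begin{equation}\label{eq:coef}
(\theta_if)(w)=\begin{cases}f(s_iw)&\text{if }s_iw>w,\\ qf(s_iw)+(1-q)f(w)&\text{if }s_iw<w.\end{cases}
\end{equation}
The product $\theta_{w^{-1}}\theta_i$ obeys the same rule, so $\rho$ commutes with every $\theta_i$. For $\mu=(1^n)$, the map $\rho_\emptyset$ fixes the generator $m_e$ of $M$ and is therefore the identity. Thus
\begin{equation}\label{eq:dual}
\langle\theta_{w^{-1}}m_{w'}\rangle=\delta_{w,w'}.
\end{equation}

We define a coloring of $(\pi,S)$ as in Definition \ref{def:E}, except that the prescribed sign is reversed at each fixed point in $S$. The main result of this section is the following

\begin{Theorem}\label{thm:hecke}
For every basis element $m_{\pi,S}$ of $M_\mu$, with $u=u_\pi$,
$$\rho(m_{\pi,S})=\sum_{w\in E(\pi)}\ \sum_\eps\,(-1)^{\ell(w)-\ell_\mu(\pi)}\,q^{d(\eps,w)}\ \theta_um_{u^{-1}w}\otimes[S(\eps,w)],$$
where $\eps$ runs over the colorings of $(\pi,S)$.
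\end{Theorem}

Call $\pi$ {\em basic} if $u_\pi=e$. This means that its strings are consecutive intervals in increasing order, and that all its $2$-cycles have the form $(i,i+1)$. In that case $\ell_\mu(\pi)=c(\pi)$. We treat the dense orbit first, and then the basic orbits.

\begin{Lemma}\label{lem:dense}
Theorem \ref{thm:hecke} holds for $\pi=e$.
\end{Lemma}

\begin{proof}
Here $E(e)$ is the parabolic subgroup $\Sym_\mu$, and there is a single coloring $\eps$.

Write $w=w_1w_2$ with $w_1\in\Sym_\mu$ and $w_2$ of minimal length in $\Sym_\mu w$. Every term of $\theta_{w_1^{-1}}m_{e,S}$ has the same strings as $e$. The operator $\theta_{w_2^{-1}}$ acts on such a term by rule (a) at each step, and it changes the strings unless $w_2=e$. So $m_w$ does not occur in $\rho(m_{e,S})$ unless $w\in\Sym_\mu$.

Let $w\in\Sym_\mu$. We claim that, modulo terms having a $2$-cycle,
\begin{equation}\label{eq:dense}
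\theta_{w^{-1}}m_{e,S}\equiv(-1)^{\ell(w)}q^{d(\eps,w)}m_{e,S(\eps,w)}.
\end{equation}
We use induction on the largest letter $r$ moved by $w$. Write $w=w's_{r-1}s_{r-2}\cdots s_j$, where $w'$ fixes all letters $\geq r$. Then $\theta_{w^{-1}}=\theta_j\cdots\theta_{r-1}\theta_{w'^{-1}}$, and $j,\dots,r$ lie in one string.

Just before $\theta_i$ is applied, for $i=r-1,\dots,j$, every term is indexed by some $\tau$ with $\bar\tau(i+1)\geq i+1$. This holds for $i=r-1$, because $r$ is still a fixed point. If it holds for $i$, then $i$ is not imaginary for $\tau$. The terms of $\theta_im_\tau$ are then indexed by $s_i*\tau$, by $\tau^+$, or by $\tau$ itself. The last occurs only when $i$ is real or $\bar\tau(i)>\bar\tau(i+1)$. Each of these sends $i$ to a letter $\geq i$, so the assertion holds for $i-1$.

Consequently rule (e) is never used in these steps, and the number of $2$-cycles never decreases. We may therefore discard the terms with a $2$-cycle after every step. In terms of the coloring, rules (c) and (d) then say that $\theta_i$ exchanges the colors in positions $i$ and $i+1$, with factor $-q$ if they are equal and $-1$ if they differ. The steps exchange exactly the pairs of letters that $w$ inverts and $w'$ does not. This proves (\ref{eq:dense}).
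\end{proof}

\begin{Lemma}\label{lem:basic}
Theorem \ref{thm:hecke} holds for basic $\pi$.
\end{Lemma}

\begin{proof}
We use induction on $c(\pi)$, starting from Lemma \ref{lem:dense}. Let $(i,i+1)$ be a cycle of $\pi$, and put $S'=S\cup\{i,i+1\}$. Let $f(w)$, $f'(w)$ and $f''(w)$ be the coefficients of $m_w$ in the images under $\rho$ of $m_{\pi,S}$, $m_{\pi^-,S}$ and $m_{\pi^-,S'}$. By rule (d),
$$(q-1)f=\theta_if'+f''.$$

The colorings of $(\pi,S)$ are those of $(\pi^-,S)$ together with those of $(\pi^-,S')$, and $\eps\mapsto\eps s_i$ exchanges these two sets. The set $E(\pi^-)$ is stable under $w\mapsto s_iw$. We have $S(\eps s_i,s_iw)=S(\eps,w)$. Since $\eps(i)\ne\eps(i+1)$, we also have $d(\eps s_i,s_iw)=d(\eps,w)$. The induction hypothesis now gives $f'(s_iw)=-f''(w)$ for all $w$.

Apply (\ref{eq:coef}). If $s_iw>w$, we get $(q-1)f(w)=0$. If $s_iw<w$, we get
$$(q-1)f(w)=-qf''(w)+(1-q)f'(w)+f''(w),$$
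so $f(w)=-f'(w)-f''(w)$. As $E(\pi)=\{w\in E(\pi^-):s_iw<w\}$, this is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
The $\mu$-involution $\pi^\flat=u^{-1}*\pi$ is basic. We show by induction on $\ell(u)$ that
\begin{equation}\label{eq:flat}
m_{\pi,S}=q^{-\ell(u)}\theta_u\,m_{\pi^\flat,\,u^{-1}S},\qquad\ell_\mu(\pi)=\ell(u)+c(\pi).
\end{equation}
If $u\neq e$, choose $i$ with $i+1\prec i$. Then $i$ and $i+1$ lie in different cycles. One possibility is that $i+1$ is in an earlier string than $i$. Otherwise they are in the same string, and the least letters $a,a'$ of the cycles of $i,i+1$ satisfy $a'<a\le i$. In that case $\bar\pi(i+1)=a'<a\le\bar\pi(i)$.

In both cases $i$ is a complex descent of $\pi$, and exchanging the letters $i$ and $i+1$ does not alter the order in which the cycles are listed. Hence $u_{s_i*\pi}=s_iu$. Rule (a) gives $\theta_im_{s_i*\pi,s_iS}=qm_{\pi,S}$, and (\ref{eq:flat}) follows.

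Now apply $\rho$, which commutes with $\theta_u$, and use Lemma \ref{lem:basic}. The map $(w,\eps)\mapsto(u^{-1}w,\eps u)$ is a bijection from the index set for $(\pi,S)$ to that for $(\pi^\flat,u^{-1}S)$. It preserves $S(\eps,w)$ and raises $d$ by $\ell(u)$. Finally, $\ell(u^{-1}w)-c(\pi)\equiv\ell(w)-\ell_\mu(\pi)$ modulo $2$.
\end{proof}

\section{Localization on Complete Quadrics}\label{sec:loc}

For $m\in M_\mu$ and a fixed point $p$ of $\X_\mu$, put
$$a_m(p)=\frac{\mC(m)|_p}{\mC(\Or_\mu)|_p}\in\Q(q,x_1,\dots,x_n).$$
When $\mu=(1^n)$ we write $\sigma_m$ instead of $a_m$, and we let $\bar\sigma_m(p)$ be the average of $\sigma_m(v)$ over $v\in[p]$. The following recursion is the left Demazure--Lusztig recursion, given for flag varieties in \cite{MNS}.

\begin{Lemma}\label{lem:rec}
For all $m$, $p$ and $i$,
\begin{equation}\label{eq:rec}
a_m(s_ip)=\frac{(1-q)\zeta_i\ s_i\big(a_m(p)\big)+(1-\zeta_i)\ s_i\big(a_{\theta_im}(p)\big)}{1-q\zeta_i}.
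\end{equation}
\end{Lemma}

\begin{proof}
Identify $P_i\times_B\X_\mu$ with $\PP^1\times\X_\mu$, so that the action map is the projection. Over each of the two $T$-stable affine lines in $\PP^1$, the class $\widetilde m$ is an external product with the constant sheaf. The cotangent characters at their origins are $\zeta_i$ and $\zeta_i^{-1}$. By (M1) and localization on $\PP^1$,
$$\mC\big((\theta_i+q)m\big)|_p=\frac{1-q\zeta_i}{1-\zeta_i}\,\mC(m)|_p+\frac{1-q\zeta_i^{-1}}{1-\zeta_i^{-1}}\,s_i\big(\mC(m)|_{s_ip}\big).$$
Divide by $\mC(\Or_\mu)|_p=s_i(\mC(\Or_\mu)|_{s_ip})$, and solve for $a_m(s_ip)$.
\end{proof}

Extend the pairings $\langle\ \rangle_S$ linearly over $\Q(q,x_1,\dots,x_n)$, and put
$$R_i(\beta)=\frac{(1-q)\beta+(1-\beta)\theta_i}{1-q\beta}.$$

\begin{Lemma}\label{lem:subword}
With the notation of Definition \ref{def:P}, for $m\in M$ we have
\begin{equation}\label{eq:sub}
\sigma_m(v)=\langle R_{i_l}(\beta_l)\cdots R_{i_1}(\beta_1)m\rangle.
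\end{equation}
For $m=\theta_um_{u^{-1}w}$ with $u=u_\pi$, this equals $P_\pi(v,w)$. In particular, $P_\pi(v,w)$ does not depend on the reduced word.
\end{Lemma}

\begin{proof}
The point $e$ lies in the open cell, so $\sigma_m(e)=\langle m\rangle$. Formula (\ref{eq:sub}) follows from (\ref{eq:rec}) by induction on $l$.

Let $m=\theta_um_{u^{-1}w}$. Apply (\ref{eq:dual}) and the anti-automorphism $\theta_x\mapsto\theta_{x^{-1}}$ of the Hecke algebra. They show that (\ref{eq:sub}) is the coefficient of $\theta_{u^{-1}w}$ in $\theta_{u^{-1}}R_{i_1}(\beta_1)\cdots R_{i_l}(\beta_l)$. Now $\theta_xR_i(\beta)=(1-\kappa)\theta_x+\kappa\,\theta_{xs_i}$, where $\kappa=(1-\beta)/(1-q\beta)$ if $x(i)<x(i+1)$, and $\kappa$ is $q$ times this otherwise. Recording the word $ux$ instead of $x$ gives the process of Definition \ref{def:P}.
\end{proof}

\begin{Proposition}\label{prop:loc}
For every $m\in M_\mu$ and every fixed point $p$ of $\X_\mu$,
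$$a_m(p)=\sum_{S}\Lambda_{S}(p)\,\bar\sigma_{\rho_{S}(m)}(p).$$
\end{Proposition}

\begin{proof}
The right side satisfies the recursion (\ref{eq:rec}). Indeed, $\sigma$ satisfies it, $\rho_S$ commutes with $\theta_i$, $[s_ip]=s_i[p]$, and $\Lambda_S(s_ip)=s_i\Lambda_S(p)$. So it suffices to prove the identity, for all $m$, when $p$ is standard.

Then $[p]$ is the group generated by the commuting $s_i$, $i\in J$. Since $\langle\rho_S(m)\rangle=\langle m\rangle_S$, formula (\ref{eq:sub}) turns the right side into
\begin{equation}\label{eq:rhs}
\sum_S\Lambda_S(p)\,\Big\langle\prod_{i\in J}\frac{1+R_i(\zeta_i)}2\ m\Big\rangle_S.
\end{equation}
Let $m=m_{\pi,S_0}$. Call $\pi$ {\em adapted} if it is basic and all its $2$-cycles are blocks of $p$. The orbits in $\Or_\mu$ that meet the chart (\ref{eq:chart}) are exactly the adapted ones. If $\pi$ is not adapted, then $a_m(p)=0$. By Lemma \ref{lem:rules}, the non-adapted basis elements span a submodule stable under the $\theta_i$, $i\in J$. So (\ref{eq:rhs}) vanishes as well.

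Suppose $\pi$ is adapted. Each block $\{i,i+1\}$ is a cycle of $\pi$, or is odd with respect to $S_0$, or is neither; in the last case call it even. In the chart, $\Or_\pi$ is given by $\alpha_i=0$ for the cycles, $\alpha_i\neq0$ for the other $i\in J$, and $z_b\ne0$ for the free $b$.

The coefficients $\gamma_a$ are $\lambda_b$ for a block of size one. For a block of size two that is not a cycle, they are $\lambda_b\alpha_i$ and $\lambda_b(\alpha_i\alpha_i'-1)/\alpha_i$. Hence $\mathcal L_{S_0}$ has monodromy $-1$ around $\alpha_i=0$ exactly for the odd blocks. It has monodromy $-1$ around $z_b=0$ exactly when an odd number of $p_1,\dots,p_b$ are odd. If $p_{b_1},p_{b_2},\dots$ are the odd blocks, (M2) gives
\begin{equation}\label{eq:lhs}
a_m(p)=\prod_r\chi_{b_r}^{(-1)^{r-1}/2}\ \prod_{i\in J}\frac{N_i}{1-q\zeta_i},\qquad
N_i=\begin{cases}1-\zeta_i&\text{for a cycle},\\(1-q)\zeta_i&\text{for an even block},\\(1-q)\zeta_i^{1/2}&\text{for an odd block}.\end{cases}
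\end{equation}

We now evaluate (\ref{eq:rhs}). For $i\in J$, the operator $\theta_i$ changes only the data in the block $\{i,i+1\}$, and it does not change the set of odd blocks. So $\Lambda_S(p)=\Lambda_{S_0}(p)$ in every nonzero term. We have
$$\frac{1+R_i(\zeta_i)}2=\frac{1+(1-2q)\zeta_i+(1-\zeta_i)\theta_i}{2(1-q\zeta_i)}.$$
For each block, we add up the coefficients of the resulting terms in which $(i,i+1)$ is not a cycle. By rules (e), (d) and (c) respectively, the sum is $1/(1-q\zeta_i)$ times
$$1-\zeta_i,\qquad(1-q)\zeta_i,\qquad\tfrac12(1-q)(1+\zeta_i).$$
The first two agree with (\ref{eq:lhs}). The harmonic mean of $x_i^{\pm1}$ and $x_{i+1}^{\pm1}$ is
$$(x_ix_{i+1})^{\pm1/2}\cdot\frac{2\zeta_i^{1/2}}{1+\zeta_i}.$$
Thus $\Lambda_{S_0}(p)$ supplies the first product in (\ref{eq:lhs}), and it converts the third sum into $(1-q)\zeta_i^{1/2}$. Hence (\ref{eq:rhs}) equals (\ref{eq:lhs}).
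\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute Theorem \ref{thm:hecke} for $m=m_{\pi,\emptyset}$ into Proposition \ref{prop:loc}, and apply Lemma \ref{lem:subword}.
\end{proof}

Taking $m=m_{\pi,S}$ instead proves the same formula for $\mC(\Or_\pi,\mathcal L_S)$, with $\eps$ running over the colorings of $(\pi,S)$.

\begin{Example}
Let $\mu=(3)$ and $\bar\pi=(1,3)$. Then $u=132$ and $E(\pi)=\{231,312,321\}$. Take $p=231=s_1s_2$, so that $\beta_1=x_1/x_2$ and $\beta_2=x_1/x_3$. Only $w=231$ contributes. Its two colorings have $d=0$, and $S(\eps,w)$ is $\emptyset$ for one and $\{2,3\}$ for the other. Theorem \ref{thm:main} gives
$$\big(1+\beta_2^{-1}\big)\frac{(1-\beta_1)(1-\beta_2)}{(1-q\beta_1)(1-q\beta_2)}.$$
To check this directly, write the quadrics near $p$ as
$$(\xi_2+a\xi_3+b\xi_1)^2+z_1(\xi_3+c\xi_1)^2+z_1z_2\xi_1^2.$$
The orbit is given by $b=0$, $z_2+c^2=0$ and $z_1c\neq0$, and (M2) yields the same value.
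\end{Example}

\section{Geometric Consequences}\label{sec:geom}

We first restrict to the closed orbit. There $\Lambda_S$ is the localization of a homogeneous line bundle, which we denote by the same symbol. Let $\mathcal N$ be the restriction to $G/B^-$ of the ideal sheaf of the divisor $\X_\mu\setminus\Or_\mu$. By (\ref{eq:den}), $\iota^*\mC(\Or_\mu)=(1-q)^{n-k}\,\mathcal N\,\mC(G/B^-)$. So Theorem \ref{thm:main} and Lemma \ref{lem:subword} give the motivic form of (\ref{eq:brion}).

\begin{Corollary}\label{cor:res}
In $K_T(G/B^-)[q^{\pm1}]$,
$$\iota^*\mC(\Or_\pi)=(1-q)^{n-k}\,\mathcal N\sum_{w\in E(\pi)}\sum_\eps(-1)^{\ell(w)-\ell_\mu(\pi)}q^{d(\eps,w)}\,\Lambda_{S(\eps,w)}\ \mC(\theta_um_{u^{-1}w}).$$
If $\pi$ is basic, the last factor is $\mC(C_w)$.
\end{Corollary}

For the dense orbit of smooth quadrics, the sum runs over all of $\Sym_n$, and $d$ counts the inversions of $w$ between letters of equal parity. The complementary count is the statistic introduced by Klopsch and Voll \cite{KV} to enumerate nondegenerate flags over finite fields.

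Next we recover the maximal chains of the weak order.

\begin{Corollary}\label{cor:W}
Every $w\in E(\pi)$ has $\ell(w)\geq\ell_\mu(\pi)$, and
$$W(\pi)=\{w\in E(\pi):\ell(w)=\ell_\mu(\pi)\}.$$
In particular, $W(\pi_{0,\mu})=\mathrm D_\mu$.
\end{Corollary}

\begin{proof}
At $q=1$ we have $\theta_um_{u^{-1}w}=m_w$. By Theorem \ref{thm:hecke}, the number $\sum_S\langle\theta_{w^{-1}}m_{\pi,\emptyset}\rangle_S$ at $q=1$ is $\pm2^{c(\pi)}$ if $w\in E(\pi)$, and $0$ otherwise.

By Lemma \ref{lem:rules}, $\theta_i$ lowers $\ell_\mu$ by at most one. The terms of $\theta_im_{\tau,S}$ in which it drops have coefficient $1$. They occur precisely when $\tau=s_i\cdot\tau'$ for some $\tau'\ne\tau$, and they are indexed by $\tau'$. So the number above vanishes if $\ell(w)<\ell_\mu(\pi)$. If $\ell(w)=\ell_\mu(\pi)$, it is nonzero exactly when $w\in W(\pi)$. This proves the first two assertions.

For $w\in E(\pi_{0,\mu})$, the length is a constant plus the number of inversions inside the strings. Rename the letters of a string as $1,\dots,r$. Since $r$ precedes $1$, these two letters take part in at least $r-1$ inversions, with equality exactly when they are adjacent. Deleting them leaves a word of the same kind on $r-2$ letters. The shortest words therefore satisfy the recursive description of $\mathrm D_r$ in \cite[\S3]{CJ}.
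\end{proof}

Finally, we obtain the full cohomology classes in $\X_\mu$.

\begin{Corollary}\label{cor:coh}
For every $\pi\in\I_\mu$ and every fixed point $p$ of $\X_\mu$,
\begin{align*}
\frac{c^T_{SM}(\Or_\pi)|_p}{c^T_{SM}(\Or_\mu)|_p}&=\frac{2^{c(\pi)}}{\#[p]}\sum_{v\in[p]}\ \sum_{w\in E(\pi)}(-1)^{\ell(w)-\ell_\mu(\pi)}\frac{c^T_{SM}(C_w)|_v}{c^T_{SM}(G/B^-)|_v},\\
[Y_\pi]|_p&=\frac{2^{c(\pi)}}{\#[p]}\sum_{v\in[p]}\ \sum_{w\in W(\pi)}[\overline{C_w}]|_v.
\end{align*}
\end{Corollary}

\begin{proof}
Take the limit (M3) in Theorem \ref{thm:main}. Each $q^d\Lambda_S(p)$ tends to $1$. Since $\theta_um_{u^{-1}w}\equiv m_w$ modulo $q-1$, the limit of $P_\pi(v,w)$ is that of $\sigma_{m_w}(v)$. This gives the first formula. The denominators have constant term $1$, and the Chern--Schwartz--MacPherson class of an orbit begins with the class of its closure. Comparing terms of degree $\ell_\mu(\pi)$ and using Corollary \ref{cor:W} gives the second formula.
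\end{proof}

When $p$ is a permutation, the second formula is the equivariant form of (\ref{eq:brion}). For $\pi=\pi_{0,\mu}$ it gives the cohomology formula of \cite{CJ}, with exponent $c(\pi_{0,\mu})=\sum_b\lfloor\mu_b/2\rfloor$.

We close with two limitations. The proof uses Hodge theory, so we work over $\C$, whereas \cite{CJ} allows any characteristic other than $2$. Also, for non-basic $\pi$, the monomial coefficients of Corollary \ref{cor:res} refer to the classes $\mC(\theta_um_{u^{-1}w})$. Rules (a) and (b) expand these in the classes $\mC(C_w)$, but we do not know a cancellation-free formula for the resulting coefficients.

\end{document}
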